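\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools,bm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calR}{\mathcal R}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\Zr}{\mathcal Z_{[0,1]}}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfP}{\mathsf P}
\newcommand{\slope}{\mathfrak d}
\newcommand{\hslope}{\hat{\mathfrak d}}
\newcommand{\umin}{u_{\min}}
\newcommand{\strain}{\bm\varepsilon}
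\newcommand{\boldC}{\mathbf C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[BV solutions of a damage model in any dimension]{Approximation of balanced viscosity solutions of the Ambrosio--Tortorelli damage model in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boddin, R\"orentrop, Knees and Mosler combined alternate minimization with the local minimization scheme of Efendiev and Mielke. They proved convergence to balanced viscosity solutions of a damage model in two dimensions, for steps measured in $L^\alpha$ with large $\alpha$. We prove strong convergence in every dimension, for every $\alpha\in[1,\infty)$, every initial damage state and any number of inner iterations. The key is a chain rule inequality that needs no higher integrability of the strain. In general the discrete curves are parameterized by time plus dissipated energy. The original arc-length parameter can be kept, and gives nondegenerate limits, for all $\alpha$ in two dimensions and, for regular data, for $\alpha<3$ in three dimensions. An example shows that in three dimensions it cannot always be kept.
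\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Phase-field models replace a crack by a damage variable $z$, which equals $1$ in sound material and may only decrease. The stored energy is convex in the displacement $u$ and in $z$, but not in the pair, so a rate-independent evolution can jump. Balanced viscosity (BV) solutions \cite{MRS16} are locally stable as long as time advances, and they resolve each jump by a path of steepest descent with respect to a norm $\norm{\cdot}_\calV$.

Boddin, R\"orentrop, Knees and Mosler \cite{BRKM22} proposed an algorithm that approximates such solutions for the energy of Ambrosio--Tortorelli type
\begin{equation}\label{eq:E}
\calE(t,u,z)=\frac\kappa2\norm{z}_{H^1(\Omega)}^2+\frac12\int_\Omega(z^2+\eta)\,\boldC\strain(u):\strain(u)\dd x-\langle\ell(t),u\rangle
\end{equation}
on a domain $\Omega\subset\R^d$. It minimizes alternately in $u$ and $z$, confines $z$ to a ball of radius $\rho$ in $\calV=L^\alpha(\Omega)$, and adapts the time step as in \cite{EM06}. Their main result \cite[Theorem~3.15]{BRKM22} gives convergence of a subsequence, weakly in the energy space, to a possibly degenerate parameterized BV solution. It requires $d=2$, a compatibility condition on the initial state, and $\alpha\ge 3p/(p-2)$. Here $p>2$ is the integrability exponent of the strain from \cite{HMW11}, which is not explicit. The choice $\calV=L^2(\Omega)$ is never covered.

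The restriction on the dimension is shared by the related literature. For the $H^1$ gradient term in \eqref{eq:E}, the vanishing viscosity limit is carried out in the plane in \cite{KRZ13,Neg19,Alm20}, as is the analysis of pure alternate minimization in \cite{KN17,AN20}. In three dimensions the model is changed: \cite{KRZ13} uses a fractional Sobolev norm of higher order, and \cite{KRZ15,KRZ19} use a $q$-Laplacian with $q>d$. The abstract results on local minimization in \cite{Kne19,Sie22} treat the nonconvex part of the energy as a lower order term. For \eqref{eq:E} this is usually justified by strains in $L^p$ with $p>d$, whereas only some $p>2$ is available. The recent results of \cite{Rak26} hold in all dimensions, but concern the scalar parabolic system without irreversibility. To our knowledge, even the existence of BV solutions for \eqref{eq:E} has been open for $d=3$.

Our main result, Theorem~\ref{thm:main}, removes all three restrictions. It holds on any Lipschitz domain in any dimension, for measurable $\boldC$, absolutely continuous loads in the dual of the energy space, all initial states and all $\alpha\in[1,\infty)$. The inner loop may be stopped at will, even after one sweep. Along subsequences the interpolants converge uniformly in the norm of the energy space, and the limit satisfies the energy dissipation balance with equality. The curves are parameterized by time plus dissipated energy, an idea taken from \cite{MRS16}.

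The main new ingredient is the chain rule inequality of Section~\ref{sec:chain}. Local stability bounds the elastic driving force by the Laplacian of the bounded function $z$, up to lower order terms. Together with irreversibility, this makes the quadratic errors in a Riemann sum vanish. Riemann sums themselves are a standard route to lower energy estimates, see for instance \cite{DDS11}.

We then ask when the arc-length parameter of \cite{BRKM22} can be kept. Theorem~\ref{thm:length} shows that it can for $d=2$ and all $\alpha$. The same holds for $d\ge3$ and $\alpha<d/(d-2)$ under regularity assumptions on the load and on the \emph{undamaged} body, which includes $L^2$ in three dimensions. In both cases the speed of the limit curve is bounded away from zero. In contrast, Theorem~\ref{thm:example} provides, for $d\ge3$ and large $\alpha$, loads for which every BV solution has infinite length in $L^\alpha$. Thus the theorem of \cite{BRKM22}, read literally, is false for $d=3$.

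\section{Set-up and notation}\label{sec:setup}

Throughout, $\Omega\subset\R^d$ with $d\ge2$ is a bounded Lipschitz domain, $\Gamma_D\subset\partial\Omega$ is nonempty and relatively open, and $T>0$. We write $\norm{\cdot}_q$ for the norm of $L^q(\Omega)$ and omit $\dd x$ in spatial integrals. Constants $c,C>0$ may change from line to line and never depend on the discretization.

\subsection{Function spaces}
Fix $\alpha\in[1,\infty)$ and set
\begin{gather*}
\calU=\{u\in H^1(\Omega;\R^d):u|_{\Gamma_D}=0\},\qquad \calZ=H^1(\Omega),\qquad\calV=L^\alpha(\Omega),\\
\Zr=\{z\in\calZ:0\le z\le1\},\qquad \calK=\{\phi\in\calZ\cap L^\infty(\Omega):\phi\ge0\}.
\end{gather*}
We do not assume $\calZ\subset\calV$. If $\abs v\le1$, then $\norm v_\calV^\alpha\le\norm v_1\le C\norm v_\calV$. So for bounded sequences in $\Zr$, weak convergence in $\calZ$, convergence in $L^1$ and convergence in $\calV$ are equivalent. If $\calZ$ embeds compactly into $L^q$, Ehrling's lemma gives
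\begin{equation}\label{eq:ehrling}
\norm v_q^2\le\epsilon\norm v_\calZ^2+C_\epsilon\norm v_1^2\qquad(v\in\calZ,\ \epsilon>0).
\end{equation}
A locally Lipschitz curve $z$ in $\calV$ has, for almost all $s$, the speed $\abs{z'}_\calV(s)=\lim_{r\to s}\norm{z(r)-z(s)}_\calV/\abs{r-s}$. For $\alpha>1$ this is $\norm{z'(s)}_\calV$. For $\alpha=1$ and nonincreasing $z$ it is $-\frac{\mathrm d}{\mathrm ds}\int_\Omega z(s)$.

\subsection{Energy functional and dissipation potential}
The energy is \eqref{eq:E}, where $\strain(u)$ is the symmetric gradient and $\kappa,\eta>0$. The tensor $\boldC$ is measurable, bounded, symmetric and uniformly positive definite on symmetric matrices. The data satisfy
\begin{equation}\label{eq:data}
\ell\in W^{1,1}((0,T);\calU^*),\qquad z_0\in\Zr.
\end{equation}
The dissipation potential is $\calR(v)=\kappa\norm v_1$ if $v\le0$, and $\calR(v)=\infty$ otherwise.

We abbreviate $B(u,w)=\boldC\strain(u):\strain(w)$ and $W(u)=B(u,u)$. By Korn's inequality, $\int_\Omega W(u)$ is comparable to $\norm u_\calU^2$. For $z\le\bar z$, the functional $\calE(t,u,z)+\calR(z-\bar z)$ differs by a constant depending only on $\bar z$ from
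\[
\calF(t,u,z)=\frac\kappa2\norm{1-z}_\calZ^2+\frac12\int_\Omega(z^2+\eta)W(u)-\langle\ell(t),u\rangle .
\]
For $z\in\Zr$ let $\umin(t,z)$ be the minimizer of $\calF(t,\cdot,z)$ over $\calU$. The minimal value is
\[
\calI(t,z)=\frac\kappa2\norm{1-z}_\calZ^2+\calJ(t,z),\qquad \calJ(t,z)=-\frac12\langle\ell(t),\umin(t,z)\rangle .
\]
Both $\norm{\umin}_\calU$ and $\calJ$ are bounded on $[0,T]\times\Zr$. Since $\calJ$ is a quadratic form in $\ell(t)$,
\begin{equation}\label{eq:work}
\calI(t_2,z)-\calI(t_1,z)=-\int_{t_1}^{t_2}\langle\dot\ell(t),\umin(t,z)\rangle\dd t .
\end{equation}
If $u=\umin(t,z)$, $y\in\Zr$ and $w\in\calU$, the Euler--Lagrange equation gives
\begin{equation}\label{eq:tayloru}
\calF(t,u+w,y)=\calF(t,u,y)+\int_\Omega(y^2-z^2)B(u,w)+\frac12\int_\Omega(y^2+\eta)W(w).
\end{equation}

\subsection{Partial derivative and unilateral slope}
For $u\in\calU$, $z\in\Zr$ and $\phi\in\calZ\cap L^\infty$ we have
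\begin{equation}\label{eq:taylorz}
\calF(t,u,z+\phi)=\calF(t,u,z)+G(u,z)[\phi]+\tfrac12Q(u;\phi),
\end{equation}
where
\[
G(u,z)[\phi]=\kappa(z-1,\phi)_\calZ+\int_\Omega zW(u)\phi,\qquad Q(u;\phi)=\kappa\norm\phi_\calZ^2+\int_\Omega W(u)\phi^2.
\]
As in \cite{Neg19,Alm20}, where $\alpha=2$, instability is measured by the unilateral slope
\[
\slope(u,z)=\sup\{G(u,z)[\phi]:\phi\in\calK,\ \norm\phi_\calV\le1\}\in[0,\infty].
\]

\begin{lemma}[Slope and distance]\label{lem:dual}
With $\min\emptyset=\infty$,
\[
\slope(u,z)=\min\Bigl\{\norm\xi_{\calV^*}:\ G(u,z)[\phi]\le\int_\Omega\xi\phi\ \text{ for all }\phi\in\calK\Bigr\}.
\]
\end{lemma}
\begin{proof}
Every $\xi$ in this set has norm at least $\slope=\slope(u,z)$. Let $\slope<\infty$. The functional $q(f)=\inf_{\phi\in\calK}(\slope\norm{f+\phi}_\calV-G(u,z)[\phi])$ is sublinear on $\calV$, and $\abs{q(f)}\le\slope\norm f_\calV$. By Hahn--Banach there is a linear $\xi\le q$. It has norm at most $\slope$, and $\xi(-\phi)\le q(-\phi)\le-G(u,z)[\phi]$ for $\phi\in\calK$.
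\end{proof}

In the setting of \cite{BRKM22} the condition on $\xi$ means $\xi-\mathrm D_z\calE\in\partial\calR(0)$. So $\slope$ is the quantity $\dist_{\calV^*}(-\mathrm D_z\calE,\partial\calR(0))$ used there.

\subsection{Continuity properties}
\begin{lemma}[Continuity of displacement, energy and slope]\label{lem:cont}
Let all phase fields below lie in $\Zr$.
\begin{enumerate}[(a)]
\item For $u_i=\umin(t_i,z_i)$ we have
\[
\norm{u_2-u_1}_\calU^2\le C\norm{\ell(t_2)-\ell(t_1)}_{\calU^*}^2+C\int_\Omega(z_2-z_1)^2W(u_1).
\]
\item For every $M$, the maps $\umin$ and $\calJ$ are uniformly continuous on $[0,T]\times\{z\in\Zr:\norm z_\calZ\le M\}$ with the metric of $\R\times L^1$.
\item If $t_n\to t$ and $z_n\rightharpoonup z$ in $\calZ$, then $\calI(t,z)\le\liminf\calI(t_n,z_n)$. If also $\limsup\calI(t_n,z_n)\le\calI(t,z)$, then $z_n\to z$ in $\calZ$.
\item If $u_n\to u$ in $\calU$ and $z_n\rightharpoonup z$ in $\calZ$, then $\slope(u,z)\le\liminf\slope(u_n,z_n)$.
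\end{enumerate}
\end{lemma}
\begin{proof}
With $w=u_2-u_1$, the Euler--Lagrange equations yield
\[
\int_\Omega(z_2^2+\eta)W(w)=\langle\ell(t_2)-\ell(t_1),w\rangle+\int_\Omega(z_1^2-z_2^2)B(u_1,w),
\]
which implies (a). Dominated convergence in (a) gives continuity, and the set in (b) is compact. Part (c) follows from (b) because $\calZ$ is a Hilbert space. In (d), $W(u_n)\to W(u)$ in $L^1$, so $G(u_n,z_n)[\phi]\to G(u,z)[\phi]$ for each $\phi\in\calK$.
\end{proof}

\subsection{Parameterized BV solutions}
For a curve $(\hat t,\hat z):[0,S]\to[0,T]\times\Zr$ we write
\[
\hat u=\umin(\hat t,\hat z),\qquad\hslope=\slope(\hat u,\hat z),\qquad A=\{s\in[0,S]:\hslope(s)>0\}.
\]
The following definition is modeled on \cite{MRS16}.

\begin{definition}[Admissible curves and BV solutions]\label{def:BV}
The curve is \emph{admissible} if
\begin{enumerate}[(i)]
\item $\hat t$ is nondecreasing and Lipschitz, and $\hat z$ is nonincreasing, bounded in $\calZ$ and Lipschitz in $L^1$;
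\item on $A$, the function $\hat t$ is locally constant and $\hat z$ is locally Lipschitz in $\calV$;
\item $\sfD(s):=\int_{A\cap(0,s)}\hslope\,\abs{\hat z'}_\calV\dd r$ is finite for $s=S$, where $\infty\cdot0=0$.
\end{enumerate}
Put $\sfP(s)=-\int_0^s\langle\dot\ell(\hat t),\hat u\rangle\hat t'\dd r$. An admissible curve is a \emph{parameterized BV solution} if $\hat t(0)=0$, $\hat t(S)=T$, $\hat z(0)=z_0$ and, for all $s\in[0,S]$,
\begin{equation}\label{eq:EDB}
\calE(\hat t(s),\hat u(s),\hat z(s))+\calR(\hat z(s)-z_0)+\sfD(s)=\calE(0,\hat u(0),z_0)+\sfP(s).
\end{equation}
It is \emph{$\calV$-parameterized} if moreover $\hat z$ is Lipschitz in $\calV$ on $[0,S]$.
\end{definition}

By (i) and Lemma~\ref{lem:cont}, $\hslope$ is lower semicontinuous, so $A$ is relatively open. Condition (ii) contains the complementarity relation $\hat t'\hslope=0$. Since $\hat z$ is monotone, $\calR(\hat z(s)-z_0)$ is the total rate-independent dissipation, and \eqref{eq:EDB} is the energy dissipation balance of \cite{BRKM22}. It is equivalent to
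\begin{equation}\label{eq:EDBI}
\calI(\hat t(s),\hat z(s))+\sfD(s)=\calI(0,z_0)+\sfP(s).
\end{equation}

\section{A chain rule inequality without improved integrability}\label{sec:chain}

An admissible curve need not be differentiable in $\calZ$, and $W(\hat u)$ is merely integrable. We therefore work with partitions. The first lemma bounds the work of the elastic driving force with a weight $h$. The point is that the bound is small when $h$ is small in $\calZ$.

\begin{lemma}[Estimates for monotone chains]\label{lem:chain}
Let $y_0\ge\dots\ge y_m$ lie in $\Zr$ and put $v_j=y_{j-1}-y_j$. For $0\le j<m$ let $w_j\in\calU$ and $\delta_j=\slope(w_j,y_j)<\infty$. Assume $\norm{\nabla y_m}_2\le M$ and $\sum_j\delta_{j-1}\norm{v_j}_\calV\le M$. Then $\sum_j\norm{v_j}_\calZ^2\le C_M$, and for every $h\in\Zr$
\begin{equation}\label{eq:weighted}
\sum_{j=1}^m\int_\Omega h\,v_j\,y_{j-1}W(w_{j-1})\le\frac\kappa2\int_\Omega h\abs{\nabla y_m}^2+C_M\norm h_\calZ+\sum_{j=1}^m\delta_{j-1}\norm{hv_j}_\calV .
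\end{equation}
The constant $C_M$ depends only on $M$, $\kappa$ and $\abs\Omega$.
\end{lemma}
\begin{proof}
Write $a=y_{j-1}$, $b=y_j$ and $v=v_j$. By the definition of the slope,
\begin{equation}\label{eq:sub}
\kappa\int_\Omega\nabla a\cdot\nabla\phi+\int_\Omega aW(w_{j-1})\phi\le\kappa\int_\Omega\phi+\delta_{j-1}\norm\phi_\calV\qquad(\phi\in\calK).
\end{equation}
We insert three test functions and sum over $j$, using $\sum_jv_j\le1$ and
\[
2\nabla a\cdot\nabla v=\abs{\nabla a}^2-\abs{\nabla b}^2+\abs{\nabla v}^2 .
\]

The choice $\phi=v$ gives $\frac\kappa2\sum_j\norm{\nabla v_j}_2^2\le\frac\kappa2M^2+\kappa\abs\Omega+M$. Since $\sum_j\norm{v_j}_2^2\le\abs\Omega$, the first claim follows.

For $\phi=av$ we use $\abs{\nabla b}^2\le\frac32\abs{\nabla a}^2+3\abs{\nabla v}^2$ and obtain
\begin{align*}
\nabla a\cdot\nabla(av)&=v\abs{\nabla a}^2-\tfrac v2\abs{\nabla b}^2+\tfrac a2\abs{\nabla v}^2+\tfrac12\bigl(a\abs{\nabla a}^2-b\abs{\nabla b}^2\bigr)\\
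&\ge\tfrac14v\abs{\nabla a}^2-\tfrac32\abs{\nabla v}^2+\tfrac12\bigl(a\abs{\nabla a}^2-b\abs{\nabla b}^2\bigr).
\end{align*}
The last bracket telescopes. With the first claim we conclude that
\begin{equation}\label{eq:cacc}
\sum_j\int_\Omega v_j\abs{\nabla y_{j-1}}^2\le C_M .
\end{equation}

Finally, for $\phi=hv$ we have
\[
\nabla a\cdot\nabla(hv)\ge\tfrac h2\bigl(\abs{\nabla a}^2-\abs{\nabla b}^2\bigr)-v\abs{\nabla a}\abs{\nabla h}.
\]
The first term telescopes. By Cauchy--Schwarz, \eqref{eq:cacc} and $\sum_jv_j\le1$, we have $\sum_j\int_\Omega v_j\abs{\nabla y_{j-1}}\abs{\nabla h}\le C_M\norm{\nabla h}_2$. Also $\sum_j\int_\Omega hv_j\le\norm h_1$. This proves \eqref{eq:weighted}.
\end{proof}

For the rest of this section let $(\hat t,\hat z)$ be admissible, and set $\omega(s)=\hat t(s)+\norm{\hat z(0)-\hat z(s)}_1$. This function is continuous and nondecreasing. By (ii) and (iii) it is constant on every interval on which $\hslope=\infty$.

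\begin{lemma}[Choice of partitions]\label{lem:part}
Let $0\le\sigma<s\le S$, $\hslope(\sigma)<\infty$ and $n\ge1$. There is a partition $\Pi_n$: $\sigma=r_0<\dots<r_m=s$ with $\hslope(r_{j-1})<\infty$ and $\omega(r_j)-\omega(r_{j-1})\le1/n$ for $1\le j\le m$, such that for all $h\in\Zr$
\begin{equation}\label{eq:riemann}
\sum_{j=1}^m\hslope(r_{j-1})\,\norm{h(\hat z(r_{j-1})-\hat z(r_j))}_\calV\le\Bigl(1+\frac1n\Bigr)\int_{A\cap(\sigma,s)}\hslope\,\abs{(h\hat z)'}_\calV\dd r+\frac{\abs\Omega^{1/\alpha}}n .
\end{equation}
\end{lemma}
\begin{proof}
The values $\omega(r)$ with $r\in[\sigma,s)$ and $\hslope(r)<\infty$ are dense in $[\omega(\sigma),\omega(s)]$. Hence some partition, with $L$ cells say, has the first two properties. We refine each of its cells $[q_0,\bar q]$ as follows.

Given $q_i$, we stop, with last cell $[q_i,\bar q]$, if $\hslope(q_i)\le1/(nL)$ or if $(1+\frac1n)\hslope>\hslope(q_i)$ on all of $[q_i,\bar q)$. Otherwise let $q_{i+1}$ be the first point of $[q_i,\bar q)$ with $(1+\frac1n)\hslope(q_{i+1})\le\hslope(q_i)$. It exists by lower semicontinuity, and $q_{i+1}>q_i$. The values $\hslope(q_i)$ decay geometrically, so the procedure stops.

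At most $L$ cells of the refined partition come from the first stopping rule. They contribute at most $\abs\Omega^{1/\alpha}/n$ to the sum. On every other cell we have $0<\hslope(r_{j-1})\le(1+\frac1n)\hslope$ throughout $[r_{j-1},r_j)$. This half-open interval thus lies in $A$, and the increment of $h\hat z$, which is continuous in $\calV$, is bounded by the integral of its speed.
\end{proof}

\begin{proposition}[Chain rule inequality]\label{prop:chain}
Every admissible curve satisfies
\[
\calI(\hat t(s),\hat z(s))+\sfD(s)\ge\calI(\hat t(0),\hat z(0))+\sfP(s)\qquad\text{for all }s\in[0,S].
\]
\end{proposition}
\begin{proof}
\emph{Step 1: Riemann sums.} Let $\sigma<s$ with $\hslope(\sigma)<\infty$. For the partition $\Pi_n$ put $y_j=\hat z(r_j)$, $w_j=\hat u(r_j)$ and $v_j=y_{j-1}-y_j$. By \eqref{eq:riemann} with $h=1$, Lemma~\ref{lem:chain} applies with $M$ independent of $n$.

Let $t=\hat t(r_{j-1})$. Young's inequality in \eqref{eq:tayloru}, followed by \eqref{eq:taylorz} and $(y_{j-1}^2-y_j^2)^2\le4y_{j-1}v_j^2$, gives
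\begin{align*}
\calI(t,y_j)&\ge\calF(t,w_{j-1},y_j)-\frac1{2\eta}\int_\Omega(y_{j-1}^2-y_j^2)^2W(w_{j-1})\\
&\ge\calI(t,y_{j-1})-\hslope(r_{j-1})\norm{v_j}_\calV-\frac2\eta\int_\Omega v_j^2y_{j-1}W(w_{j-1}).
\end{align*}
By \eqref{eq:work} and Lemma~\ref{lem:cont}(b), the sum of the differences $\calI(\hat t(r_j),y_j)-\calI(\hat t(r_{j-1}),y_j)$ tends to $\sfP(s)-\sfP(\sigma)$ as $n\to\infty$. In view of \eqref{eq:riemann}, the inequality
\begin{equation}\label{eq:chainsigma}
\calI(\hat t(s),\hat z(s))+\sfD(s)-\sfD(\sigma)\ge\calI(\hat t(\sigma),\hat z(\sigma))+\sfP(s)-\sfP(\sigma)
\end{equation}
will follow once we show that
\[
R_n:=\sum_j\int_\Omega v_j^2y_{j-1}W(w_{j-1})\longrightarrow0 .
\]

\emph{Step 2: a small majorant for all increments.} Let $g_n=\max_jv_j$ be the pointwise maximum of the increments of $\Pi_n$. Then $\norm{g_n}_\calZ^2\le\sum_j\norm{v_j}_\calZ^2\le C$. By \eqref{eq:ehrling} and $\norm{v_j}_1\le1/n$,
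\[
\norm{g_n}_2^2\le\sum_j\norm{v_j}_2^2\le C\epsilon+C_\epsilon\abs\Omega/n\qquad\text{for every }\epsilon>0 .
\]
Hence $g_n\rightharpoonup0$ in $\calZ$. By Mazur's lemma there are finite convex combinations $f_i$ of the $g_n$ with $f_i\to0$ in $\calZ$ and almost everywhere. The functions $h_i=\min\{2f_i,1\}\in\Zr$ tend to zero in the same sense.

Fix $n$, and let $1/n'$ be smaller than all nonzero numbers $\norm{v_j}_1$ belonging to $\Pi_n$. Consider a cell of $\Pi_{n'}$. The cells of $\Pi_n$ contained in it have increment zero, and at most two further cells of $\Pi_n$ overlap it. By monotonicity of $\hat z$ it follows that $g_{n'}\le2g_n$. Each $f_i$ involves only finitely many $g_n$, so for each $i$
\begin{equation}\label{eq:major}
g_{n'}\le h_i\qquad\text{for all sufficiently large }n'.
\end{equation}

\emph{Step 3: the remainder vanishes.} By \eqref{eq:major} we may replace one factor $v_j$ in $R_n$ by $h_i$. Then \eqref{eq:weighted} and \eqref{eq:riemann} yield
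\[
\limsup_{n\to\infty}R_n\le\frac\kappa2\int_\Omega h_i\abs{\nabla\hat z(s)}^2+C\norm{h_i}_\calZ+\int_A\hslope\,\abs{(h_i\hat z)'}_\calV\dd r .
\]
The first two terms vanish as $i\to\infty$. Moreover $\abs{(h_i\hat z)'}_\calV\le\abs{\hat z'}_\calV$, and $\abs{(h_i\hat z)'}_\calV\to0$ in measure on $A$. Indeed, for $\alpha>1$ this speed equals $\norm{h_i\hat z'}_\calV$, and for $\alpha=1$ its integral is at most $\norm{h_i}_1$. By (iii) and dominated convergence the third term vanishes too. This proves \eqref{eq:chainsigma}.

\emph{Step 4: the initial point.} If $\hslope=\infty$ on $[0,s)$, the curve is constant on $[0,s]$ and the claim is trivial. Otherwise the curve is constant on $[0,\sigma_0]$, where $\sigma_0=\inf\{\sigma:\hslope(\sigma)<\infty\}$. We let $\sigma\to\sigma_0$ in \eqref{eq:chainsigma} through points of finite slope and use Lemma~\ref{lem:cont}(c).
\end{proof}

\section{The approximation scheme and its convergence}\label{sec:scheme}

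Let $\rho\in(0,1)$, $t_0=t_1=0$ and $u_0=\umin(0,z_0)$. For $k=1,2,\dots$ the algorithm performs the following steps.
\begin{enumerate}[1.]
\item Set $z_{k,0}=z_{k-1}$, and for $i\ge1$
\begin{align*}
u_{k,i}&=\umin(t_k,z_{k,i-1}),\\
z_{k,i}&=\argmin\{\calE(t_k,u_{k,i},z)+\calR(z-z_{k-1}):z\in\calZ,\ \norm{z-z_{k-1}}_\calV\le\rho\}.
\end{align*}
\item Let $z_k$ be an accumulation point of $(z_{k,i})_i$ in $\calZ$ (an \emph{exact} step), or let $z_k=z_{k,i}$ for any $i\ge1$ (a \emph{truncated} step). Set $u_k=\umin(t_k,z_k)$.
\item If $t_k=T$, set $N=N(\rho)=k$ and stop. Otherwise set $t_{k+1}=\min\{t_k+\rho-\norm{z_k-z_{k-1}}_\calV,\,T\}$.
\end{enumerate}
With exact steps this is Algorithm~1 of \cite{BRKM22}, with the index shifted by one.

\subsection{The alternate minimization iterates}
\begin{lemma}[Optimality properties]\label{lem:opt}
Let $u\in\calU$ and $\bar z\in\Zr$. The functional $\calF(t,u,\cdot)$ has a unique minimizer $z$ among the competitors $y\in\calZ$ with $y\le\bar z$ and $\norm{\bar z-y}_\calV\le\rho$. It lies in $\Zr$ and satisfies
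\begin{equation}\label{eq:opt}
G(u,z)[\bar z-z]=\rho\,\slope(u,z)=\norm{\bar z-z}_\calV\,\slope(u,z)<\infty .
\end{equation}
For every bounded competitor $y$,
\begin{equation}\label{eq:growth}
\calF(t,u,y)\ge\calF(t,u,z)+\tfrac\kappa2\norm{y-z}_\calZ^2 .
\end{equation}
\end{lemma}
\begin{proof}
The competitors form a closed convex subset of $\calZ$. The functional is coercive, lower semicontinuous, strictly convex on its domain and finite at $\bar z$. So there is a unique minimizer $z$. Since $\max\{z,0\}$ is a competitor with no larger energy, $z\ge0$.

The bounded competitors are the functions $y=\bar z-\phi$ with $\phi\in\calK$ and $\norm\phi_\calV\le\rho$. They satisfy $G(u,z)[y-z]\ge0$, which with \eqref{eq:taylorz} gives \eqref{eq:growth}. This inequality also says that $\phi=\bar z-z$ maximizes $G(u,z)[\phi]$. That is the first identity in \eqref{eq:opt}. The second follows from $G(u,z)[\bar z-z]\le\norm{\bar z-z}_\calV\,\slope(u,z)\le\rho\,\slope(u,z)$.
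\end{proof}

By \eqref{eq:growth},
\begin{equation}\label{eq:AM}
\calI(t_k,z_{k,i})\le\calF(t_k,u_{k,i},z_{k,i})\le\calI(t_k,z_{k,i-1})-\tfrac\kappa2\norm{z_{k,i}-z_{k,i-1}}_\calZ^2 .
\end{equation}
The next lemma extends \cite[Proposition~3.4]{BRKM22} to our setting.

\begin{lemma}[Accumulation points]\label{lem:fix}
The sequence $(z_{k,i})_i$ has an accumulation point in $\calZ$. Each such point $z$ is the minimizer from Lemma~\ref{lem:opt} for $u=\umin(t_k,z)$ and $\bar z=z_{k-1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:AM} the sequence is bounded and $z_{k,i}-z_{k,i-1}\to0$. If $z_{k,i_m}\rightharpoonup z$, then $u_{k,i_m}\to u=\umin(t_k,z)$ by Lemma~\ref{lem:cont}(b). Passing to the limit in \eqref{eq:growth}, we find for all bounded competitors $y$
\[
\calF(t_k,u,y)\ge\calF(t_k,u,z)+\tfrac\kappa2\limsup_{m}\norm{y-z_{k,i_m}}_\calZ^2 .
\]
The choice $y=z$ gives strong convergence. Taking for $y$ the minimizer gives the second claim.
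\end{proof}

\subsection{Uniform bounds for the Efendiev\&Mielke iterates}
For $k\ge1$ put
\[
\tau_k=t_k-t_{k-1}\in[0,\rho],\qquad v_k=z_{k-1}-z_k\in\calK,\qquad e_k=\calI(t_k,z_{k-1})-\calI(t_k,z_k).
\]
Thus $e_k$ is the energy released in step $k$ in excess of $\calR(-v_k)$. For both kinds of steps, \eqref{eq:AM}, \eqref{eq:taylorz} and \eqref{eq:opt} show that
\begin{equation}\label{eq:drop}
e_k\ge\calF(t_k,u_{k,1},z_{k-1})-\calF(t_k,u_{k,1},z_{k,1})\ge\rho\,\slope(u_{k,1},z_{k,1})\ge0 .
\end{equation}

\begin{proposition}[Discrete energy balance and termination]\label{prop:bounds}
The algorithm stops after finitely many steps. For $0\le k\le N$,
\begin{equation}\label{eq:discEDB}
\calI(t_k,z_k)+\sum_{j=1}^ke_j=\calI(0,z_0)-\sum_{j=1}^k\int_{t_{j-1}}^{t_j}\langle\dot\ell(t),\umin(t,z_{j-1})\rangle\dd t .
\end{equation}
The quantities $\norm{z_k}_\calZ$, $\norm{z_{k,i}}_\calZ$ and $\sum_k(\tau_k+\norm{v_k}_1+e_k)$ are bounded independently of $\rho$, $k$ and $i$.
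\end{proposition}
\begin{proof}
Identity \eqref{eq:discEDB} follows from \eqref{eq:work}. Its right hand side is bounded, and $\calI(t,z)\ge\frac\kappa2\norm{1-z}_\calZ^2-C$. With \eqref{eq:AM} and $\sum_k v_k\le1$ this gives the bounds. If the algorithm did not stop, then $\norm{v_k}_\calV^\alpha\le\norm{v_k}_1\to0$. So $\tau_k\ge\rho/2$ for all large $k$, which is impossible.
\end{proof}

\subsection{Construction of interpolants}
We consider two choices of nodes with $s_0=0$:
\begin{align}
s_k-s_{k-1}&=\tau_k+\kappa\norm{v_k}_1+e_k,\label{eq:nodesD}\\
s_k-s_{k-1}&=\rho.\label{eq:nodesL}
\end{align}
The second is the one of \cite{BRKM22}. Put $S_\rho=s_N\ge T$. For \eqref{eq:nodesD}, $S_\rho$ is bounded by Proposition~\ref{prop:bounds}.

Let $\hat t_\rho,\hat u_\rho,\hat z_\rho,\sfD_\rho$ be the piecewise affine functions with values $t_k,u_k,z_k,\sum_{j\le k}e_j$ at $s_k$, extended as constants beyond $S_\rho$. They are well defined, since these values do not change if $s_k=s_{k-1}$.

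\subsection{Convergence towards parameterized BV solutions}

\begin{theorem}[Convergence in any dimension]\label{thm:main}
Let $d\ge2$ and $\alpha\in[1,\infty)$, assume \eqref{eq:data}, and let $\rho_n\to0$. The steps may be exact or truncated. Use the nodes \eqref{eq:nodesD}. Then, along a subsequence, $S_{\rho_n}\to S$ and
\[
(\hat t_{\rho_n},\hat u_{\rho_n},\hat z_{\rho_n},\sfD_{\rho_n})\to(\hat t,\hat u,\hat z,\sfD)\quad\text{in }C([0,S];\R\times\calU\times\calZ\times\R),
\]
where $(\hat t,\hat z)$ is a parameterized BV solution with the normalization
\begin{equation}\label{eq:norm}
\hat t(s)+\calR(\hat z(s)-z_0)+\sfD(s)=s\qquad\text{for all }s\in[0,S].
\end{equation}
If $\sup_n\rho_nN(\rho_n)<\infty$, the same convergence holds for the nodes \eqref{eq:nodesL}. The limit is then a $\calV$-parameterized BV solution which, in place of \eqref{eq:norm}, satisfies $\hat t'+\abs{\hat z'}_\calV\le1$ almost everywhere, with equality almost everywhere on $A$.
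\end{theorem}
\begin{proof}
We treat both choices of nodes together and write $n$ for the index $\rho_n$.

\emph{Step 1: compactness.} The functions $\hat t_n$ are $1$-Lipschitz. The $\hat z_n$ are bounded in $\calZ$ and uniformly Lipschitz in $L^1$. By the theorems of Arzel\`a--Ascoli and Helly we may assume that $S_n\to S$, that $(\hat t_n,\hat z_n)\to(\hat t,\hat z)$ uniformly in $\R\times L^1$, and that $\sfD_n$ converges pointwise to a nondecreasing function $E$ with $E(0)=0$. The limit satisfies (i) and the initial and final conditions of Definition~\ref{def:BV}. Consecutive iterates $(t_k,z_k)$ differ by $O(\rho_n)$ in $\R\times L^1$. So Lemma~\ref{lem:cont}(b) shows that $\hat u_n\to\hat u$ uniformly in $\calU$.

\emph{Step 2: the unstable set.} Let $s\in A$ and $0<c<\hslope(s)$. We claim that there is an interval $J\ni s$, relatively open in $[0,S]$, with the following property for large $n$. Whenever $[s_{k-1},s_k]$ meets $J$,
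\begin{equation}\label{eq:unstable}
\slope(u_{l,i},z_{l,i})>c\qquad\text{for all }i\ge1\text{ and }l\in\{k-1,k\}\setminus\{0\}.
\end{equation}
Otherwise, along a subsequence, \eqref{eq:unstable} fails for some $l$ and $i$ and a cell containing a point $r_n\to s$. We have $\abs{t_l-\hat t_n(r_n)}\le\rho_n$, and both $z_{l,i-1}$ and $z_{l,i}$ lie within $3\rho_n$ of $\hat z_n(r_n)$ in $\calV$. Hence $z_{l,i}\rightharpoonup\hat z(s)$ and $u_{l,i}\to\hat u(s)$, which contradicts Lemma~\ref{lem:cont}(d).

By \eqref{eq:opt} and \eqref{eq:unstable}, $\norm{z_{l,i}-z_{l-1}}_\calV=\rho_n$ for all $i\ge1$. So $\norm{v_l}_\calV=\rho_n$. With the time update, $\tau_1=0$ and \eqref{eq:drop}, every cell meeting $J$ satisfies
\begin{equation}\label{eq:jump}
\tau_k=0,\qquad e_k\ge c\rho_n=c\norm{v_k}_\calV .
\end{equation}
Therefore $\hat t$ is constant on $J$, and $c\norm{\hat z(r')-\hat z(r)}_\calV\le E(r')-E(r)$ for $r<r'$ in $J$. For the nodes \eqref{eq:nodesD}, $E$ is $1$-Lipschitz. For \eqref{eq:nodesL}, $\hat z$ is $1$-Lipschitz in $\calV$. So (ii) holds in both cases.

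Differentiating at $s$ and letting $c\uparrow\hslope(s)$, we get $\hslope\,\abs{\hat z'}_\calV\le E'$ almost everywhere on $A$. Thus $\sfD\le E$, and the limit curve is admissible.

\emph{Step 3: energy dissipation balance.} Let $\underline z_n=z_{k-1}$ on $[s_{k-1},s_k)$ and $\underline z_n=z_N$ beyond $S_n$. Set
\[
\sfP_n(s)=-\int_0^s\langle\dot\ell(\hat t_n),\umin(\hat t_n,\underline z_n)\rangle\hat t_n'\dd r .
\]
We claim that $\sfP_n\to\sfP$ uniformly. If $\dot\ell$ is replaced by a continuous function $g$, this follows from the uniform convergence $\umin(\hat t_n,\underline z_n)\to\hat u$ and the weak$*$ convergence of $\hat t_n'$. By a change of variables, the replacement causes an error of at most $C\norm{\dot\ell-g}_{L^1((0,T);\calU^*)}$, so the claim follows.

Since $\tau_k\le\rho_n$, the oscillation of $\sfP_n$ over a cell tends to zero uniformly. By Lemma~\ref{lem:cont}(b) the same is true for $\calJ(\hat t_n,\hat z_n)$. We take convex combinations of \eqref{eq:discEDB} for $k-1$ and $k$ and use the convexity of $\norm{1-z}_\calZ^2$. This gives, uniformly in $s\in[0,S]$,
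\begin{equation}\label{eq:upper}
\calI(\hat t_n(s),\hat z_n(s))+\sfD_n(s)\le\calI(0,z_0)+\sfP(s)+o(1).
\end{equation}
Lemma~\ref{lem:cont}(c) and Proposition~\ref{prop:chain} now yield
\[
\calI(\hat t(s),\hat z(s))+E(s)\le\calI(0,z_0)+\sfP(s)\le\calI(\hat t(s),\hat z(s))+\sfD(s).
\]
As $\sfD\le E$, we obtain $E=\sfD$ and \eqref{eq:EDBI}.

\emph{Step 4: strong convergence.} The $\sfD_n$ are monotone and $\sfD$ is continuous, so $\sfD_n\to\sfD$ uniformly. Let $r_n\to s$. By \eqref{eq:upper} and \eqref{eq:EDBI},
\[
\limsup_n\calI(\hat t_n(r_n),\hat z_n(r_n))\le\calI(\hat t(s),\hat z(s)).
\]
Lemma~\ref{lem:cont}(c) gives $\hat z_n(r_n)\to\hat z(s)$ in $\calZ$. Since $(r_n)$ was an arbitrary convergent sequence, $\hat z$ is continuous in $\calZ$ and the convergence is uniform.

\emph{Step 5: normalization.} For the nodes \eqref{eq:nodesD}, identity \eqref{eq:norm} holds for the interpolants on $[0,S_n]$ and passes to the limit. For \eqref{eq:nodesL} we have $\hat t_n'(\cdot+\rho_n)+\norm{\hat z_n'}_\calV\le1$. Integration over intervals and passage to the limit give $\hat t'+\abs{\hat z'}_\calV\le1$. In this case \eqref{eq:jump} also shows that $\hslope\le E'=\hslope\,\abs{\hat z'}_\calV<\infty$ almost everywhere on $A$. So $\abs{\hat z'}_\calV=1$ there.
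\end{proof}

\section{Finite arc length and nondegeneracy}\label{sec:length}

We now give conditions under which $\rho N(\rho)$ is bounded. Write $\Omega_r(x)=\Omega\cap B_r(x)$.

\smallskip\noindent\textbf{Assumptions.} In this section all steps are exact. As in \cite{BRKM22}, the decomposition of $\partial\Omega$ is regular in the sense of Gr\"oger. The load is Lipschitz with values in $\calU^*$, and
\begin{equation}\label{eq:load}
\langle\ell(t),w\rangle=\int_\Omega F(t):\nabla w,\qquad\sup_t\norm{F(t)}_p<\infty\quad\text{for some }p>d .
\end{equation}
In addition, one of the following holds.
\begin{enumerate}[(A)]
\item $d=2$ and $1\le\alpha<\infty$.
\item $d\ge3$, $1\le\alpha<d/(d-2)$, and there are $\theta,R_0,C>0$ such that
\begin{equation}\label{eq:decay}
\int_{\Omega_r(x)}\abs{\nabla w}^2\le C\Bigl(\frac rR\Bigr)^{d-2+\theta}\int_{\Omega_R(x)}\abs{\nabla w}^2\qquad(x\in\overline\Omega,\ 0<r\le R\le R_0)
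\end{equation}
whenever $w\in\calU$ satisfies $\int_\Omega B(w,\psi)=0$ for all $\psi\in\calU$ vanishing outside $B_R(x)$.
\end{enumerate}
Condition \eqref{eq:decay} expresses H\"older regularity for the undamaged linear elastic body and does not involve $z$. It is the classical Campanato estimate if $\boldC$ is continuous on $\overline\Omega$, $\partial\Omega$ is of class $C^1$ and $\Gamma_D$ is a union of components of $\partial\Omega$; for the method see \cite[Chapter~III]{Gia83}.

\subsection{A bound for the elastic energy density}
In case (B) the coefficient $z^2+\eta$ has no known modulus of continuity. However, a phase field of bounded slope is almost subharmonic. Around any point it can therefore oscillate on only a bounded number of scales, and this is enough for a Morrey estimate. For scalar $u$, Morrey estimates come directly from De Giorgi's theorem, as in \cite{BMR22}, but that theorem is not available for systems.

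\begin{proposition}[Form bound]\label{prop:form}
For every $\epsilon>0$ there is $C_\epsilon$ with the following property. If $z\in\Zr$, $u=\umin(t,z)$ and $\slope(u,z)\le1$, then
\begin{equation}\label{eq:form}
\int_\Omega W(u)v^2\le\epsilon\norm v_\calZ^2+C_\epsilon\norm v_1^2\qquad\text{for all }v\in\calZ .
\end{equation}
In case (A) the condition on the slope is not needed.
\end{proposition}
\begin{proof}
In case (A), $\nabla u$ is bounded in $L^q$ for some $q>2$ by (T1) of Appendix~\ref{app}. H\"older's inequality and \eqref{eq:ehrling} give \eqref{eq:form}.

Consider case (B). Fix $x\in\overline\Omega$, take $K$ from (T2) and (T3), and let $KR\le r_0$ with $r_0>0$ small and independent of $x$. Put
\[
\Phi(r)=\int_{\Omega_r(x)}\abs{\nabla u}^2,\qquad m(r)=\operatorname*{ess\,sup}_{\Omega_r(x)}z,\qquad\omega(R)=R^{-d}\int_{\Omega_R(x)}(m(KR)-z).
\]

\emph{Step 1: oscillation of $z$.} Since $\alpha<d/(d-2)$, we have $\calV^*\subset L^q$ for some finite $q>d/2$. By Lemma~\ref{lem:dual} there is $f$ with $\norm f_q\le C$ and $\int_\Omega\nabla z\cdot\nabla\phi\le\int_\Omega f\phi$ for all $\phi\in\calK$. Applying (T2) to $m(KR)-z$, we get
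\begin{equation}\label{eq:osc}
\omega(R)\le C\bigl(m(KR)-m(R)+R^{2-d/q}\bigr).
\end{equation}

\emph{Step 2: comparison with the undamaged body.} Let $\psi$ be the orthogonal projection of $u$, with respect to $\int_\Omega B$, onto the functions in $\calU$ that vanish outside $B_R(x)$. Then \eqref{eq:decay} applies to $u-\psi$. With $m=m(KR)$, the equation for $u$ gives
\[
(m^2+\eta)\int_\Omega W(\psi)=\int_\Omega(m^2-z^2)B(u,\psi)+\int_\Omega F:\nabla\psi .
\]
We use the inequalities of Korn and H\"older, $0\le m-z\le1$ on $\Omega_R(x)$, and (T3). With $\nu=1-2/q_0>0$ this yields
\[
\norm{\nabla\psi}_2^2\le C\int_{\Omega_R(x)}(m-z)^2\abs{\nabla u}^2+CR^{d-2d/p}\le C\omega(R)^\nu\Phi(KR)+CR^{d-2d/p}.
\]
Hence, for $r\le R$,
\begin{equation}\label{eq:iter}
\Phi(r)\le C_0\bigl((r/R)^{d-2+\theta}+\omega(R)^\nu\bigr)\Phi(KR)+C_0R^{d-2d/p}.
\end{equation}

\emph{Step 3: iteration.} Choose $\lambda$ with $d-2<\lambda<\min\{d-2+\theta,\,d-2d/p\}$. Then choose $0<\vartheta\le1/K$ with $C_0(K\vartheta)^{d-2+\theta}\le\vartheta^\lambda/4$. Put $r_i=\vartheta^ir_0$, $\omega_i=\omega(r_i/K)$ and $\Phi_i=r_i^{-\lambda}\Phi(r_i)$. By \eqref{eq:iter} and \eqref{eq:osc},
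\[
\Phi_{i+1}\le\bigl(\tfrac14+C\omega_i^\nu\bigr)\Phi_i+C,\qquad\sum_i\omega_i\le C\sum_i\bigl(m(r_i)-m(r_{i+1})+r_i^{2-d/q}\bigr)\le C .
\]
The factors $\frac14+C\omega_i^\nu$ are thus bounded, and only a bounded number of them exceed $\frac12$. So any product of $l$ consecutive factors is at most $C2^{-l}$, and $\sup_i\Phi_i\le C$. The measure $\mu=W(u)\mathbf 1_\Omega\dd x$ has bounded mass. Therefore $\mu(B_r)\le Cr^\lambda$ for all balls in $\R^d$.

\emph{Step 4: conclusion.} By (T4) and H\"older's inequality, $\int v^2\dd\mu\le CR^{\lambda-d+2}\int\abs{\nabla v}^2$ if $v\in H^1(\R^d)$ is supported in a ball of radius $R$. Extend $v\in\calZ$ to $\R^d$ by an operator that is bounded on both $H^1$ and $L^2$, and use a partition of unity on scale $R$. This gives
\[
\int_\Omega W(u)v^2\le CR^{\lambda-d+2}\bigl(\norm v_\calZ^2+R^{-2}\norm v_2^2\bigr).
\]
Now take $R$ small and apply \eqref{eq:ehrling}.
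\end{proof}

\subsection{Estimates for the slopes and the number of steps}
Put $\delta_k=\slope(u_k,z_k)$ for $k\ge0$ and $Q_k=Q(u_k;v_k)$ for $k\ge1$. Only $\delta_0$ can be infinite. By Lemmas~\ref{lem:opt} and~\ref{lem:fix},
\begin{equation}\label{eq:optk}
G(u_k,z_k)[v_k]=\rho\delta_k=\norm{v_k}_\calV\delta_k\qquad(k\ge1).
\end{equation}

\begin{lemma}[Slopes of the exact iterates]\label{lem:slopes}
We have $\sum_{k=1}^N(\rho\delta_k+Q_k)\le C$. Moreover,
\begin{equation}\label{eq:next}
\rho\delta_k\le\beta^{-1}e_{k+1}+\beta Q_k\qquad(1\le k<N,\ 0<\beta\le1).
\end{equation}
\end{lemma}
\begin{proof}
Let $b_k=z_{k-1}^2-z_k^2\in[0,1]$. By \eqref{eq:taylorz} and \eqref{eq:optk},
\[
\rho\delta_k+\tfrac12Q_k=\tfrac\kappa2\bigl(\norm{1-z_{k-1}}_\calZ^2-\norm{1-z_k}_\calZ^2\bigr)+\frac12\int_\Omega b_kW(u_k).
\]
By \eqref{eq:tayloru},
\[
e_k=\tfrac\kappa2\bigl(\norm{1-z_{k-1}}_\calZ^2-\norm{1-z_k}_\calZ^2\bigr)+\frac12\int_\Omega b_kW(u_{k,1})+\frac12\int_\Omega(z_k^2+\eta)W(u_{k,1}-u_k).
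\]
By Proposition~\ref{prop:bounds}, the last two integrals have bounded sums over $k$. Since $b_kW(u_k)\le2b_kW(u_{k,1})+2W(u_{k,1}-u_k)$, the first claim follows.

For \eqref{eq:next} we may assume $\delta_k>0$. Then $\norm{v_k}_\calV=\rho$, so $t_{k+1}=t_k$ and $u_{k+1,1}=u_k$. The function $z_k-\beta v_k$ is a competitor for $z_{k+1,1}$. Hence \eqref{eq:drop} and \eqref{eq:taylorz} give $e_{k+1}\ge\beta\rho\delta_k-\frac12\beta^2Q_k$.
\end{proof}

\begin{theorem}[Convergence in the arc-length parameter]\label{thm:length}
Under the assumptions of this section, and for every $z_0\in\Zr$, there are $c_0,C>0$ with the following properties. For all $\rho\in(0,1)$ we have $N(\rho)\le C/\rho$, so Theorem~\ref{thm:main} applies to the nodes $s_k=k\rho$. Every limit obtained there satisfies
\begin{equation}\label{eq:nondeg}
c_0\le\hat t'(s)+\abs{\hat z'}_\calV(s)\le1\qquad\text{for almost all }s\in(0,S).
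\end{equation}
If (A) holds and $\slope(u_0,z_0)<\infty$, then $(\hat u_{\rho_n},\hat z_{\rho_n})$ also converges weakly in $H^1((0,S);\calU\times\calZ)$.
\end{theorem}
\begin{proof}
\emph{Step 1: consecutive steps.} As in \cite{Kne19,BRKM22}, we subtract consecutive optimality conditions. Let $\delta_{k-1}\le1$ and $w=u_k-u_{k-1}$. By \eqref{eq:optk} and $G(u_{k-1},z_{k-1})[v_k]\le\rho\delta_{k-1}$,
\begin{align*}
\rho(\delta_k-\delta_{k-1})+\kappa\norm{v_k}_\calZ^2&\le\int_\Omega z_kv_k\bigl(W(u_k)-W(u_{k-1})\bigr)\\
&\le\int_\Omega\bigl(v_k^2W(u_{k-1})+2W(w)\bigr)\le C\tau_k^2+C\int_\Omega v_k^2W(u_{k-1}).
\end{align*}
The last inequality is Lemma~\ref{lem:cont}(a). We apply \eqref{eq:form} with small $\epsilon$ and use $\tau_k+\norm{v_k}_1\le C\rho$. This gives
\begin{equation}\label{eq:step}
\delta_k-\delta_{k-1}+\frac\kappa{2\rho}\norm{v_k}_\calZ^2\le C(\tau_k+\norm{v_k}_1).
\end{equation}

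\emph{Step 2: number of steps.} For $1\le k\le N-2$ we have $\rho=\tau_{k+1}+\norm{v_k}_\calV$. In both cases $\calZ$ embeds into $\calV$, so $\rho\le2\tau_{k+1}+C\rho^{-1}\norm{v_k}_\calZ^2$. Put $\gamma_k=\min\{\delta_k,1\}$. For a small $c\in(0,1]$ we obtain
\begin{equation}\label{eq:gamma}
\gamma_k-\gamma_{k-1}+c\rho(1-\gamma_k)\le C(\tau_k+\tau_{k+1}+\norm{v_k}_1)\qquad(1\le k\le N-2).
\end{equation}
If $\delta_{k-1}\le1$, this follows from \eqref{eq:step}. Otherwise the left hand side equals $-(1-c\rho)(1-\gamma_k)\le0$. Summing \eqref{eq:gamma} and using Lemma~\ref{lem:slopes}, we find $c\rho(N-2)\le C$.

\emph{Step 3: nondegeneracy.} By \eqref{eq:gamma}, $\gamma_k-Ck\rho$ is nonincreasing for $k\le N-2$. By Helly's theorem we may assume that, pointwise on $[0,S)$, the functions $\gamma_{\lfloor s/\rho_n\rfloor}$ converge to some $\gamma$ of bounded variation. Likewise, $\sum_{1\le k\le s/\rho_n}Q_k$ converges to a bounded nondecreasing function $\mathsf Q$. Summing \eqref{eq:gamma} and \eqref{eq:next} and passing to the limit, we get for $0<r<r'<S$
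\begin{gather*}
\gamma(r')-\gamma(r)+c\int_r^{r'}(1-\gamma)\dd s\le C\bigl(\hat t(r')-\hat t(r)+\norm{\hat z(r')-\hat z(r)}_1\bigr),\\
\int_r^{r'}\gamma\dd s\le\beta^{-1}\bigl(\sfD(r')-\sfD(r)\bigr)+\beta\bigl(\mathsf Q(r')-\mathsf Q(r)\bigr).
\end{gather*}
Almost everywhere outside $A$ we have $\sfD'=0$, hence $\gamma\le\beta\mathsf Q'$ for all $\beta\in(0,1]$. So $\gamma=0$, and therefore $\gamma'=0$, almost everywhere outside $A$. Differentiating the first inequality gives $c\le C(\hat t'+\abs{\hat z'}_\calV)$ there. On $A$ the speed equals $1$ by Theorem~\ref{thm:main}. This proves \eqref{eq:nondeg}.

\emph{Step 4: regularity in the plane.} If (A) holds and $\delta_0<\infty$, then \eqref{eq:step} is valid for all $k\ge1$. Summation gives $\rho^{-1}\sum_k\norm{v_k}_\calZ^2\le C(1+\delta_0)$. By Lemma~\ref{lem:cont}(a) and \eqref{eq:form}, $\norm{u_k-u_{k-1}}_\calU\le C(\tau_k+\norm{v_k}_\calZ)$. So the interpolants are bounded in $H^1((0,S);\calU\times\calZ)$.
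\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem~3.15]{BRKM22} imply those of case (A) and $\slope(u_0,z_0)<\infty$. Indeed, it is assumed there that $\mathrm D_z\calE(0,\tilde u,z_0)\in\calV^*$ for some $\tilde u$, and the choice of exponents ensures that $W(\tilde u)$ and $W(u_0)$ lie in $\calV^*$.
\end{remark}

\section{An example with infinite arc length}\label{sec:example}

We return to the general assumptions of Section~\ref{sec:setup} and damage infinitely many small balls, one after the other.

\begin{theorem}[Infinite arc length]\label{thm:example}
Let $d\ge3$, $2\le p<d$, $m\in\{1,2\}$, $\alpha>m\,dp/(d-p)$ and $z_0=1$. There is a load $\langle\ell(t),w\rangle=\int_\Omega F(t):\nabla w$ with $F\in C^m([0,T];L^p)$ for which every parameterized BV solution has infinite variation in $\calV$. In particular, no $\calV$-parameterized BV solution exists, and $\rho N(\rho)\to\infty$ as $\rho\to0$.
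\end{theorem}
\begin{proof}
\emph{Step 1: geometry and a barrier.} Put $R_j=j^{-2/d}$ and $r_j=j^{-\alpha/d}$. As $\alpha>2d/(d-2)$, we have $r_j\le R_j$ and $r_j^{d-2}\le R_j^d$. Disjoint balls of radii $R_j$ with $2^i\le j<2^{i+1}$ fit into a cube of side $4\cdot2^{-i/d}$, and these sides are summable. So for large $j_0$ there are disjoint balls $B_{R_j}(x_j)\subset\Omega$, $j\ge j_0$. Set
\[
B_j=B_{r_j}(x_j),\qquad b_j=r_j^{-2}\mathbf 1_{B_j},\qquad b=\sum_jb_j\in L^1(\Omega).
\]

Let $\psi_j$ be the Newton potential of $b_j-r_j^{d-2}R_j^{-d}\mathbf 1_{B_{R_j}(x_j)}$. This density is radial and has mass zero. The potential vanishes outside $B_{R_j}(x_j)$, decreases radially and satisfies $0\le\psi_j\le\frac1{2(d-2)}$. Also $\norm{\nabla\psi_j}_2^2\le Cr_j^{d-2}$. Thus $\psi=1+\sum_j\psi_j$ lies in $\calZ$, $1\le\psi\le2$, and $(\psi,\phi)_\calZ\ge\int_\Omega b\phi$ for $\phi\in\calK$. Testing with $\phi=y^2/\psi$, as in the classical proof of Hardy inequalities, gives
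\begin{equation}\label{eq:hardy}
\int_\Omega by^2\le2\norm y_\calZ^2,
\end{equation}
first for bounded $y$ and then for all $y\in\calZ$.

Let $a,f\in L^\infty(\Omega)$ with $a\ge0$, and let $y$ solve $\kappa(y,\phi)_\calZ+\int_\Omega ay\phi=\int_\Omega f\phi$ for all $\phi\in\calZ$. The comparison principle and \eqref{eq:hardy} show that
\begin{equation}\label{eq:lin}
f\ge0\Rightarrow y\ge0,\qquad\abs f\le\Lambda b\Rightarrow\abs y\le\frac{2\Lambda}\kappa,\qquad\abs f\le\Lambda b_j\Rightarrow\norm y_\calZ\le C\Lambda r_j^{(d-2)/2}.
\end{equation}

\emph{Step 2: a reference evolution.} Let $\epsilon=\kappa\min\{1/4,\eta/32\}$. Fix a nonzero $U\in C_c^\infty(B_1(0);\R^d)$ so small that $U_j=U((\cdot-x_j)/r_j)$ satisfies $W(U_j)\le\epsilon b_j$ for all $j$. Choose $\gamma>1$ with $m\gamma<\alpha(d-p)/(dp)$. Split $[0,T)$ into consecutive intervals $I_j=[T_j,T_{j+1})$, $j\ge j_0$, of lengths proportional to $j^{-\gamma}$. Let $\beta_j$ be smooth and nondecreasing, equal to $0$ before $I_j$ and to $1$ after it, with $\abs{\beta_j^{(i)}}\le Cj^{i\gamma}$ for $i=1,2$.

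For $t<T$ set $u^*(t)=\sum_j\beta_j(t)U_j$ and $W^*=W(u^*)$. Define $z^*(t)\in\calZ$ and $F(t)$ by
\begin{equation}\label{eq:zstar}
G(u^*(t),z^*(t))=0,\qquad F=((z^*)^2+\eta)\boldC\strain(u^*).
\end{equation}
The first equation is the linear problem of Step~1 for $y=1-z^*$, with $a=f=W^*$. Hence $\frac12\le z^*\le1$, and $z^*$ is smooth on $[0,T)$ with values in $\calZ\cap L^\infty$. The second equation means $u^*=\umin(t,z^*)$.

The functions $-\dot z^*$ and $-\ddot z^*$ solve the same problem with $f=z^*\dot W^*\ge0$ and $f=z^*\ddot W^*+2\dot z^*\dot W^*$, respectively. By \eqref{eq:lin} we have $\dot z^*\le0$ and, on $I_j$ for $i=1,2$,
\[
\norm{\partial_t^iz^*}_\infty\le Cj^{i\gamma},\qquad\norm{\partial_t^iz^*}_\calZ+\norm{\partial_t^iu^*}_\calU\le Cj^{i\gamma}r_j^{(d-2)/2}.
\]
We differentiate $F$ and use \eqref{eq:hardy} for the terms in which no time derivative falls on $u^*$. On $I_j$ this gives $\norm{\partial_t^iF}_2\le Cj^{i\gamma}r_j^{(d-2)/2}$ and $\norm{\partial_t^iF}_\infty\le Cj^{i\gamma}r_j^{-1}$. By interpolation, $\norm{\partial_t^iF}_p\le Cj^{i\gamma}r_j^{d/p-1}$, which tends to zero for $1\le i\le m$. So $F$ extends to an element of $C^m([0,T];L^p)$.

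\emph{Step 3: the length of $z^*$.} Let $y_j=z^*(T_j)-z^*(T_{j+1})$. Take a cutoff $0\le\phi\in C_c^\infty(B_j)$ that equals $1$ on the support of $U_j$, with $\abs\phi+\abs{\Delta\phi}\le Cr_j^{-2}$. On $B_j$ we have $W^*(T_j)=0$. Subtracting the equations \eqref{eq:zstar} at $T_j$ and $T_{j+1}$ therefore gives
\[
cr_j^{d-2}\le\int_\Omega z^*(T_{j+1})W(U_j)\phi=\kappa\int_\Omega y_j(\phi-\Delta\phi)\le Cr_j^{d-2-d/\alpha}\norm{y_j}_\calV .
\]
Thus $\norm{y_j}_\calV\ge c/j$, and $z^*$ has infinite variation in $\calV$.

\emph{Step 4: every BV solution follows $z^*$.} We use a relative energy argument in the spirit of the uniqueness proofs in \cite{MT04}. Let $(\hat t,\hat z)$ be a parameterized BV solution. As long as $\hat t<T$, evaluate all starred quantities at $\hat t$, and put $w=\hat u-u^*$ and $y=\hat z-z^*$. By \eqref{eq:tayloru}, \eqref{eq:taylorz}, \eqref{eq:hardy} and the choice of $\epsilon$,
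\begin{align*}
H:=\calI(\hat t,\hat z)-\calI(\hat t,z^*)&\ge\frac\kappa2\norm y_\calZ^2-\frac4\eta\int_\Omega W^*y^2+\frac\eta4\int_\Omega W(w)\\
&\ge\frac\kappa4\norm y_\calZ^2+\frac\eta4\int_\Omega W(w).
\end{align*}
Since $(u^*,z^*)$ is a critical point of $\calF(t,\cdot,\cdot)$, we have $\frac{\mathrm d}{\mathrm dt}\calI(t,z^*(t))=-\langle\dot\ell,u^*\rangle$. With $z^*(0)=1$ and \eqref{eq:EDBI} we obtain
\begin{equation}\label{eq:rel}
H(s)\le-\int_0^s\langle\dot\ell(\hat t),w\rangle\hat t'\dd r .
\end{equation}

Where $\hat t'>0$, the slope vanishes, so $G(\hat u,\hat z)[\dot z^*]\ge0$. We subtract $G(u^*,z^*)[\dot z^*]=0$ and use the equation for $\dot z^*$, tested with $y$. This gives
\[
0\le-\int_\Omega z^*y\dot W^*+\int_\Omega\hat z\dot z^*\bigl(2B(u^*,w)+W(w)\bigr).
\]
Next we differentiate $F$, and test the equilibrium equations for $\hat u$ and $u^*$ with $\dot u^*$. This gives
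\[
-\langle\dot\ell,w\rangle=-2\int_\Omega z^*\dot z^*B(u^*,w)+\int_\Omega(2z^*y+y^2)\bigl(\tfrac12\dot W^*+B(\dot u^*,w)\bigr).
\]
When the two relations are added, the terms linear in $(w,y)$ cancel:
\[
-\langle\dot\ell,w\rangle\le\int_\Omega\Bigl(2y\dot z^*B(u^*,w)+\hat z\dot z^*W(w)+\tfrac12y^2\dot W^*+(\hat z+z^*)yB(\dot u^*,w)\Bigr).
\]
For $\hat t\le T'<T$ all starred coefficients are bounded, so the right hand side is at most $C_{T'}H$. By \eqref{eq:rel} and Gronwall's lemma, $H=0$.

Hence $\hat z=z^*(\hat t)$ as long as $\hat t<T$. Since $\hat t$ attains every value $T_j$, Step~3 shows that $\hat z$ has infinite variation in $\calV$. The last assertion follows from the second part of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Take $d=3$, a smooth clamped body, $m=2$, $p>2$ close to $2$ and $\alpha$ large. Then all hypotheses of \cite[Theorem~3.15]{BRKM22} other than $d=2$ hold, but its conclusion fails.

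For $d\ge3$, Theorems~\ref{thm:length} and~\ref{thm:example} do not decide the boundedness of $\rho N(\rho)$ in every case. In particular we leave it open for rough data with $1<\alpha\le2d/(d-2)$, and for regular data with $\alpha\ge d/(d-2)$. The convergence in the parameterization \eqref{eq:nodesD} holds in all these cases.
\end{remark}

\appendix
\section{Tools from elliptic theory}\label{app}

The following known results are used only in Proposition~\ref{prop:form}, under the assumptions of Section~\ref{sec:length}. Let $u=\umin(t,z)$ with $z\in\Zr$. In (T2) and (T3), $x\in\overline\Omega$, the radius $R$ is small, and $K\ge2$ depends only on $\Omega$ and $\Gamma_D$. No constant depends on $t$, $z$, $x$ or $R$.

\smallskip\noindent\textbf{(T1) Improved integrability} \cite[Theorem~1.1 and Proposition~1.2]{HMW11}. There is $q>2$ such that $\norm{\nabla u}_q\le C$.

\smallskip\noindent\textbf{(T2) Weak Harnack inequality.} Let $f\in L^q(\Omega)$ with $q>d/2$. Let $y\in\calZ$ be nonnegative on $\Omega_{KR}(x)$ and satisfy $\int_\Omega\nabla y\cdot\nabla\phi\ge-\int_\Omega f\phi$ for all $\phi\in\calK$. Then
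\[
R^{-d}\int_{\Omega_R(x)}y\le C\Bigl(\operatorname*{ess\,inf}_{\Omega_R(x)}y+R^{2-d/q}\norm f_q\Bigr).
\]
In the interior this is \cite[Theorem~8.18]{GT01}. Near the boundary the same theorem applies after bi-Lipschitz flattening and even reflection.

\smallskip\noindent\textbf{(T3) Reverse H\"older inequality.} There is $q_0\in(2,p]$ such that
\[
\Bigl(R^{-d}\int_{\Omega_R(x)}\abs{\nabla u}^{q_0}\Bigr)^{2/q_0}\le CR^{-d}\int_{\Omega_{KR}(x)}\abs{\nabla u}^2+CR^{-2d/p}.
\]
We recall the standard derivation. Let $\chi$ be a cutoff between $B_R(x)$ and $B_{2R}(x)$. Let $\bar u=0$ if $B_{2R}(x)$ meets $\Gamma_D$, and let $\bar u$ be the mean of $u$ over $\Omega_{2R}(x)$ otherwise. Testing with $\chi^2(u-\bar u)$ and applying Korn's inequality in $\calU$ to $\chi(u-\bar u)$ gives
\[
\int_{\Omega_R(x)}\abs{\nabla u}^2\le C\int_{\Omega_{2R}(x)}\bigl(R^{-2}\abs{u-\bar u}^2+\abs F^2\bigr).
\]
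By Gr\"oger regularity, $\mathcal H^{d-1}(\Gamma_D\cap B_r(x'))\ge cr^{d-1}$ for $x'\in\Gamma_D$ and small $r$. So in both cases the Sobolev--Poincar\'e inequality with exponent $2d/(d+2)$ applies to $u-\bar u$ on a larger ball. The Gehring--Giaquinta--Modica lemma \cite[Chapter~V, Proposition~1.1]{Gia83}, applied to $\abs{\nabla u}$ and $\abs F$ extended by zero, yields the claim.

\smallskip\noindent\textbf{(T4) Trace inequality} \cite{Ada71}. Let $d\ge3$ and $d-2<\lambda\le d$. Let $\mu$ be a measure on $\R^d$ with $\mu(B_r)\le\Lambda r^\lambda$ for all balls. Then, with $q=2\lambda/(d-2)$,
\[
\norm v_{L^q(\mu)}\le C\Lambda^{1/q}\norm{\nabla v}_{L^2(\R^d)}\qquad\text{for all }v\in C_c^\infty(\R^d).
\]
For absolutely continuous $\mu$ this extends to $v\in H^1(\R^d)$ by density and Fatou's lemma.

\end{document}
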